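\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\hook}{\lrcorner\,}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\efr}{\mathfrak{e}}
\newcommand{\solv}{\mathfrak{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\G}{{\rm G}}
\newcommand{\op}{\oplus}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{{\rm vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
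\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spa}{span}

\begin{document}

\title[Half-flat structures of indefinite signature on products of Lie groups]{Half-flat structures of indefinite signature\\ on products of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all six-dimensional direct products of Lie groups, with factors of arbitrary dimension, which carry a left-invariant half-flat $\SU(1,2)$-structure, and all those which carry a left-invariant half-flat $\SL(3,\bR)$-structure. Together with the known results for $\SU(3)$, this settles the existence problem on products in every signature. We also prove that any six-dimensional Lie group with a left-invariant half-flat $\SU(3)$-structure has left-invariant half-flat structures of the two other types.
\end{abstract}

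\maketitle

\section{Introduction}

A \emph{half-flat structure} on a six-manifold is a compatible pair of a stable two-form $\omega$ and a stable three-form $\rho$ with
\[ d(\omega\wedge\omega)=0,\qquad d\rho=0. \]
The pair reduces the structure group to one of the real forms $\SU(3)$, $\SU(1,2)$, $\SL(3,\bR)$ of $\SL(3,\bC)$, and the associated metric has signature $(6,0)$, $(2,4)$, $(3,3)$, respectively. Structures of the first type, \cite{ChSa}, are the initial values from which the Hitchin flow produces parallel $\G_2$-structures, \cite{Hi1}. The other two types play the same role for $\G_2^*$, \cite{CLSS}.

Much is known about the Lie groups which carry a left-invariant half-flat $\SU(3)$-structure. The nilpotent ones were found by Conti, \cite{C}. Schulte-Hengesbach, \cite[Theorem 4.7]{SH}, proved that a direct sum of two three-dimensional Lie algebras has such a structure exactly when it is unimodular, non-solvable, or one of $\efr(2)\op\solv_2\op\bR$ and $\efr(1,1)\op\solv_2\op\bR$. Freibert and Schulte-Hengesbach extended this to all decomposable Lie algebras in \cite{FS1}, and to the non-solvable ones and those with five-dimensional nilradical in \cite{FS2}.

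For the indefinite types, these articles contain partial results. Sections 5 and 6 of \cite{SH} give examples, classify the direct sums with certain $\SL(3,\bR)$-structures adapted to the two summands, and exclude $\SU(1,2)$-structures whenever no closed three-form induces an almost complex structure. The classification for $\SU(1,2)$ is explicitly left open there. Section 4 of \cite{FS1} lists the decomposable Lie algebras which lack closed stable three-forms, or lack those of complex type.

In this article, we solve the existence problem for both indefinite types on all decomposable six-dimensional Lie algebras. The first step, Theorem \ref{real}, holds for every six-dimensional Lie algebra and uses no classification: a half-flat $\SU(3)$-structure can be turned into a half-flat $\SU(1,2)$-structure by changing $\omega$ alone, and into a half-flat $\SL(3,\bR)$-structure by changing $\rho$ alone. In particular, all non-solvable Lie algebras carry all three types. A related implication, from cocalibrated $\G_2$- to $\G_2^*$-structures on almost abelian Lie algebras, is due to Freibert, \cite{F1}.

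Direct sums of three-dimensional Lie algebras are treated in section \ref{s33}, where Theorem \ref{t33} completes the theorem of Schulte-Hengesbach in the remaining signatures. In contrast to the Riemannian case, the answer involves inequalities. For instance, $\solv_{3,1}\op\solv_{3,\mu}$ has a half-flat $\SL(3,\bR)$-structure precisely when $4\mu/(1+\mu)^2$ is smaller than the real root $0.944\ldots$ of a certain cubic. The proof starts from the obstruction of \cite{C} and \cite[Proposition 4.2]{SH}, which forces a plane of one-forms to be isotropic. For an indefinite metric this is no contradiction, and we use it to reduce the half-flat equations to a small system on a four-dimensional ideal.

Sums with a two- or one-dimensional summand are classified in sections \ref{s42} and \ref{s51}. Explicit structures needed for the latter are collected in the appendix. The almost abelian case, Theorem \ref{t51}(a), is close to Freibert's work \cite{F1}, \cite{F2} and may overlap with it. We do not classify the indecomposable solvable Lie algebras, for which Theorem \ref{real} is our only result.

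\section{Preliminaries}

\subsection{Half-flat structures on Lie algebras}
We refer to \cite{Hi2}, \cite{CLSS} and \cite[Section 2]{SH} for stable forms. A three-form $\rho$ in dimension six has a quartic invariant $\lambda(\rho)$, which equals $(\rho_1\wedge\rho_2)^2$ for a sum $\rho=\rho_1+\rho_2$ of two decomposable forms. A half-flat structure on a six-dimensional real Lie algebra $\g$ is a pair $(\omega,\rho)\in\Lambda^2\g^*\times\Lambda^3\g^*$ with
\[ \omega^3\ne0,\quad \lambda(\rho)\ne0,\quad \omega\wedge\rho=0,\quad d\omega^2=0,\quad d\rho=0. \]
The usual normalisation is achieved by rescaling and will be ignored. For $\lambda(\rho)>0$ this is an $\SL(3,\bR)$-structure. For $\lambda(\rho)<0$, the form $\rho$ is the real part of a $(3,0)$-form for an almost complex structure, and $\omega$ is of type $(1,1)$. We then have an $\SU(3)$- or an $\SU(1,2)$-structure according to whether $\omega$ is definite or not. We say that $\g$ \emph{admits both types} if it has a half-flat $\SU(1,2)$-structure as well as a half-flat $\SL(3,\bR)$-structure.

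We write $e_{ij}=e_i\wedge e_j$ and $e^{ij}=e^i\wedge e^j$, and evaluate forms on multivectors such that $e^{1\dots k}(e_{1\dots k})=1$. Components of multivectors carry upper indices, those of forms lower indices. With $\tau=\tr\circ\ad$, define
\[ \partial:\Lambda^2\g\to\g,\qquad \partial(X\wedge Y)=[X,Y]-\tau(X)Y+\tau(Y)X. \]
For a volume form $\nu$ and a bivector $\Pi$, Cartan's formula gives $d(\nu(\Pi\wedge\cdot))=-(\partial\Pi)\hook\nu$ in every dimension. If $\Pi$ is the inverse of $\omega$, then $\omega^2$ is a non-zero multiple of $\nu(\Pi\wedge\cdot)$. Hence half-flat structures correspond to pairs $(\Pi,\rho)$ with
\begin{equation}\label{hf}
\Pi^3\ne0,\quad \lambda(\rho)\ne0,\quad \rho(\Pi\wedge\cdot)=0,\quad \partial\Pi=0,\quad d\rho=0.
\end{equation}

\subsection{Stable forms and splittings}
Consider a vector space $\bR Z\op\h$ with $\dim\h=5$. Let $\zeta$ be the one-form dual to $Z$ and $\nu$ a volume form on $\h$. Arbitrary $\rho$ and $\Pi$ can be written as
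\begin{equation}\label{split}
\rho=\zeta\wedge\beta+\nu(R\wedge\cdot),\qquad \Pi=P+Z\wedge u
\end{equation}
with $\beta\in\Lambda^2\h^*$, $R,P\in\Lambda^2\h$ and $u\in\h$.

\begin{lemma}\label{l51}
The conditions $\rho(\Pi\wedge\cdot)=0$ and $\Pi^3\neq0$ are equivalent to
\begin{equation}\label{e51}
\beta(P)=0,\qquad \nu(R\wedge P\wedge\cdot)+u\hook\beta=0,\qquad P^2\wedge u\ne0.
\end{equation}
Moreover, $\lambda(\rho)=\Delta\,(\zeta\wedge\nu)^2$ with $\Delta=\beta(R)^2-(\beta\wedge\beta)(R\wedge R)$.
\end{lemma}

\begin{proof}
The first assertion follows by inserting \eqref{split}. The second is a polynomial identity, so it suffices to check it for a generic complex pair. Such a pair has the form $\beta=e^{12}+e^{34}$, $R=ae_{12}+be_{34}$ in a basis with $\nu=e^{01234}$. Then $\rho=(\zeta+be^0)\wedge e^{12}+(\zeta+ae^0)\wedge e^{34}$, and both sides equal $(a-b)^2(\zeta\wedge\nu)^2$.
\end{proof}

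We split further $\h=\bR e_0\op\n$, $\nu=e^0\wedge\vol$, and
\begin{equation}\label{split2}
\beta=\beta_0+e^0\wedge\alpha,\quad R=R_0+e_0\wedge r,\quad P=S+e_0\wedge p,\quad u=u^0e_0+v.
\end{equation}
Pfaffians on $\n$ are taken with respect to $\vol$. Then \eqref{e51} reads
\begin{gather}
\beta_0(S)+\alpha(p)=0,\qquad \vol(R_0\wedge S)=\alpha(v),\label{E1}\\
\vol\big((r\wedge S+p\wedge R_0)\wedge y\big)+\beta_0(v,y)+u^0\alpha(y)=0\quad\text{for all }y\in\n,\label{E2}\\
u^0\Pf S+\vol(p\wedge S\wedge v)\ne0,\label{E3}
\end{gather}
and
\begin{equation}\label{Delta}
\Delta=(\beta_0(R_0)+\alpha(r))^2-4\Pf\beta_0\,\Pf R_0-4(\alpha\wedge\beta_0)(r\wedge R_0).
\end{equation}
Note that $u^0=0$ forces $p\ne0$. If $r=0$, then $\Delta$ is the discriminant of the binary quadratic form $\Pf(x\beta_0+y\,\vol(R_0\wedge\cdot))$.

\begin{lemma}\label{square}
Let $\Pf\beta_0=0$ and $r\hook\beta_0=0$. Then $\Delta=(\beta_0(R_0)-\alpha(r))^2$. If in addition \eqref{E1}--\eqref{E3} hold with $u^0=0$, $p\hook\beta_0=0$ and $r\in\bR p$, then $\Delta=0$.
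\end{lemma}

\begin{proof}
The formula is immediate from \eqref{Delta}. Let $r=kp$. If $\beta_0\ne0$, choose a basis with $\beta_0=e^{12}$ and $p=e_3$. Then \eqref{E2} for $y=e_4$ gives $\beta_0(kS+R_0)=0$, which also holds if $\beta_0=0$. By \eqref{E1}, we obtain $\beta_0(R_0)=k\alpha(p)=\alpha(r)$.
\end{proof}

\subsection{Lie algebras of small dimension}
We denote by $\solv_2$ the non-abelian two-dimensional Lie algebra and by $\h_3$ the Heisenberg algebra. A decomposable six-dimensional Lie algebra is a sum of two three-dimensional ones, or has the form $\kk\op\solv_2$ or $\h\op\bR$.

A solvable three-dimensional Lie algebra has the form $\bR\ltimes_A\bR^2$. For $\tr A=0$ it is $\bR^3$, $\h_3$, $\efr(2)$ or $\efr(1,1)$, the last two corresponding to invertible $A$. Otherwise we normalise $\tr A=1$ and use Milnor's invariant $D=4\det A$, \cite{Mi}. In the notation of \cite{SH}, scalar $A$ gives $\solv_{3,1}$, with $D=1$. All other non-unimodular algebras are determined by $D$. They are $\solv_2\op\bR$ for $D=0$, $\solv_{3,\mu}$ for $0\ne D=4\mu/(1+\mu)^2<1$, $\solv_3$ for $D=1$ and $\solv'_{3,\mu}$ for $D>1$.

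The nilradical of a solvable Lie algebra has at least half its dimension, and the four-dimensional solvable algebras with two-dimensional nilradical are $\solv_2\op\solv_2$ and $\mathfrak{aff}(\bC)$, \cite{Mu}. The nilpotent four-dimensional algebras are $\bR^4$, $\h_3\op\bR$ and the filiform algebra $\n_4$. We will use the following known existence results.

\begin{proposition}\label{known}
The following six-dimensional Lie algebras admit a half-flat $\SU(3)$-structure.
\begin{enumerate}[(i)]
\item The unimodular sums of two three-dimensional Lie algebras, \cite[Theorem 4.7]{SH}.
\item All non-solvable ones, \cite[Theorem 1.1]{FS2}.
\item The sums $\solv_2\op\solv_2\op\solv_2$ and $\mathfrak{aff}(\bC)\op\solv_2$, \cite[Theorem 1.1]{FS1}.
\item The sums $\h\op\bR$ where $\h$ is indecomposable and either unimodular with nilradical $\bR^3$ or non-unimodular with nilradical $\h_3$, \cite[Theorem 1.2]{FS1}.
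\end{enumerate}
\end{proposition}

\section{From half-flat $\SU(3)$-structures to the indefinite types}

Let $Z^3$ and $B^3$ be the spaces of closed and exact three-forms on a six-dimensional Lie algebra $\g$.

\begin{lemma}\label{Z3}
We have $\dim Z^3\ge10$. If $\g$ is unimodular and $\dim Z^3=10$, the wedge product of any two closed three-forms vanishes.
\end{lemma}

\begin{proof}
If $\g$ is unimodular, $Z^3$ is the orthogonal complement of $B^3\subset Z^3$ under the wedge product, and both claims follow. Otherwise let $\mathfrak m=\ker\tau$ and $\tau(X)=1$. The closed forms are the $\rho_0+\tau\wedge\beta$ where $(\rho_0,\beta)$ lies in the kernel of
\[ Z^3(\mathfrak m)\op\Lambda^2\mathfrak m^*\to Z^3(\mathfrak m),\qquad (\rho_0,\beta)\mapsto\mathcal L_X\rho_0-d_{\mathfrak m}\beta. \]
This kernel has dimension at least $\dim\Lambda^2\mathfrak m^*=10$.
\end{proof}

\begin{theorem}\label{real}
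Let $(\omega,\rho)$ be a half-flat $\SU(3)$-structure on a Lie algebra $\g$. Then $\g$ admits a half-flat $\SU(1,2)$-structure $(\omega',\rho)$ and a half-flat $\SL(3,\bR)$-structure $(\omega,\rho')$.
\end{theorem}

\begin{proof}
The bivectors with $\rho(\Pi\wedge\cdot)=0$ are those of type $(1,1)$, that is, the Hermitian forms on $\g^*$. In this nine-dimensional space the kernel of $\partial$ has dimension at least three. It contains the definite form $\omega^{-1}$ and a form $\Pi'$ which is not proportional to it. Diagonalising both simultaneously, we find $k\in\bR$ such that $\Pi'-k\omega^{-1}$ is non-degenerate and indefinite. By \eqref{hf}, this proves the first claim.

Let $W=\{\rho'\in Z^3:\omega\wedge\rho'=0\}$, and let $W_0\subset W$ consist of the real parts of $(2,1)$-forms in $W$. Then
\begin{equation}\label{dims}
\dim W_0\ge\dim W-2\ge\dim Z^3-8\ge2.
\end{equation}
We assume that $\lambda\le0$ on $W$ and derive a contradiction.

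Primitive $(2,1)$-forms correspond $\SU(3)$-equivariantly to complex symmetric $3\times3$ matrices. By Takagi's factorisation, a given $\gamma\in W_0$ therefore has the form
\[ \gamma=\Re(c_1\bar z^1z^2z^3+c_2z^1\bar z^2z^3+c_3z^1z^2\bar z^3),\qquad |c_1|\ge|c_2|\ge|c_3|, \]
in a unitary coframe in which $\rho$ is a multiple of $\Re z^{123}$. For $s\in\bR$, we have $2(s\Re z^{123}+\gamma)=z^1\wedge\beta+\bar z^1\wedge\bar\beta$ with $\beta=sz^2z^3+c_2\bar z^2z^3+c_3z^2\bar z^3+\bar c_1\bar z^2\bar z^3$. We apply \eqref{Delta} over $\bC$. As the volume form $z^1\bar z^1z^2z^3\bar z^2\bar z^3$ is imaginary, $\lambda(s\Re z^{123}+\gamma)$ is a positive multiple of
\[ 4|s\bar c_1-c_2c_3|^2-(s^2+|c_1|^2-|c_2|^2-|c_3|^2)^2. \]
Choose $s=\pm|c_1|$ with $s\Re(c_1c_2c_3)\le0$. The first term is then at least $4|c_1|^4$, and the subtracted square is smaller than $4|c_1|^4$ unless $c_2=0$. Thus all matrices representing elements of $W_0$ have rank at most one. A real vector space of such symmetric matrices lies in a complex line. Consequently, equality holds throughout \eqref{dims}, and $W_0$ is spanned by the real and imaginary part of $\Psi'=\bar z^1z^2z^3$ for a suitable coframe.

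Put $\Psi=z^{123}$ and $w=z^1+\frac12\bar z^1$. Since $w\wedge\bar w=\frac34z^1\wedge\bar z^1$, the pair $(\omega,\Re(wz^2z^3))$ is another half-flat $\SU(3)$-structure, with the same space $W$. For this structure, $\bar wz^2z^3=\Psi'+\frac12\Psi$ is a $(2,1)$-form whose real part lies in $W$. By the preceding paragraph, so does its imaginary part. Hence $\Im\Psi\in W$, and $W$ is spanned by the real and imaginary parts of $\Psi$ and $\Psi'$. In particular, the wedge product is non-degenerate on $W$.

Now $d\omega\in W$ because $d\omega^2=0$, and $d\omega\wedge\rho'=d(\omega\wedge\rho')=0$ for all $\rho'\in W$. Therefore $d\omega=0$. Since also $d\Psi=0$, the metric is Ricci-flat. By \cite[Lemma 2.3]{Mi}, a vector $X$ orthogonal to $[\g,\g]$ has vanishing Ricci curvature only if $\ad X$ is skew-symmetric. So $\g$ is unimodular. As $\dim Z^3=10$ and $\Re\Psi\wedge\Im\Psi\ne0$, this contradicts Lemma \ref{Z3}.
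\end{proof}

\begin{corollary}\label{cor}
All Lie algebras in Proposition \ref{known} admit both types.
\end{corollary}

\section{Classification of direct sums of three-dimensional Lie algebras}\label{s33}

\subsection{Abelian ideals of codimension two}
For an endomorphism $L$ and a two-form $\beta$, we write $L'=L-\tr L$ and $L\cdot\beta=\beta(L\cdot,\cdot)+\beta(\cdot,L\cdot)$. A binary quadratic form is called indefinite if its discriminant is positive.

\begin{proposition}\label{red}
Let $\g=\bR X_1\op\bR X_2\op\n$ be a non-unimodular six-dimensional Lie algebra, where $\n$ is an abelian ideal containing $[\g,\g]$. Put $L_i=\ad X_i|_\n$ and assume $\ker L_1'\cap\ker L_2'=0$. Then $\g$ admits a half-flat $\SU(1,2)$-structure, respectively $\SL(3,\bR)$-structure, if and only if there are $\beta_1,\beta_2\in\Lambda^2\n^*$ and linearly independent $u_1,u_2\in\n$ with
\begin{gather}
L_1\cdot\beta_2=L_2\cdot\beta_1,\qquad L_1'u_1+L_2'u_2=0,\label{R1}\\
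u_1\hook\beta_1+u_2\hook\beta_2=0,\label{R2}
\end{gather}
such that $Q(x,y)=\Pf(x\beta_1+y\beta_2)$ is definite, respectively indefinite.
\end{proposition}

\begin{proof}
Use \eqref{split} and \eqref{split2} with $Z=X_1$ and $e_0=X_2$, and put $\beta_1=\beta_0$, $\beta_2=\vol(R_0\wedge\cdot)$, $u_1=v$, $u_2=p$. The equation $d\rho=0$ requires $L_1'r=L_2'r=0$, hence $r=0$, and then reduces to the first equation of \eqref{R1}. Modulo $\n$, we have $\partial\Pi=u^0(\tau(X_2)X_1-\tau(X_1)X_2)$. So $\partial\Pi=0$ requires $u^0=0$, and then reduces to the second equation of \eqref{R1}. Now \eqref{E2} is \eqref{R2}, and $\Delta$ is the discriminant of $Q$. Condition \eqref{E3} can be met by some $S$ exactly when $u_1,u_2$ are independent, and then \eqref{E1} can be solved for $\alpha$. By Theorem \ref{real}, any solution with $\Delta<0$ leads to an $\SU(1,2)$-structure.
\end{proof}

The last step of this proof will be used from now on without mention.

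\subsection{The classification}
Let $D_*=0.944\ldots$ be the unique real root of $81D^3-432D^2+4672D-4096$.

\begin{theorem}\label{t33}
Let $\g=\g_1\op\g_2$ with three-dimensional summands. If $\g$ is unimodular or not solvable, it admits both types. Otherwise, order the summands such that $\g_2$ is not unimodular, and such that $\g_1=\solv_{3,1}$ if neither is unimodular and one is $\solv_{3,1}$. Let $D_i$ be Milnor's invariant of $\g_i$. Then half-flat structures exist exactly in the following cases.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
$\g_1$ & $\SU(1,2)$ & $\SL(3,\bR)$\\ \hline\hline
$\bR^3$ & never & never\\
$\h_3$ & $D_2=0$ & $D_2=0$\\
$\efr(2)$, $\efr(1,1)$ & $D_2\in\{0,-8\}$ & always\\
not unimodular, not $\solv_{3,1}$ & $D_1D_2>0$ or $D_1=D_2=0$ & always\\
$\solv_{3,1}$ & $0<D_2\le1$ & $D_2<D_*$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
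The first assertion is contained in Corollary \ref{cor}. If a summand is $\solv_2\op\bR$, the entries of the table are special cases of Theorem \ref{t42}, whose proof does not use the present theorem. So let $\g_1=\bR X_1\ltimes_AE$ and $\g_2=\bR X_2\ltimes_BF$ with $\tr B=1$, $\det B\ne0$, and with either $\tr A=0$, or $\tr A=1$ and $\det A\ne0$. Proposition \ref{red} applies to $\n=E\op F$.

Fix area forms $\ve$ on $E$ and $\ve'$ on $F$. For $C:F\to E$, define the adjugate $\bar C$ by $\ve(e,Cf)=\ve'(\bar Ce,f)$, so that $\bar CC=\det C$. Likewise, $\bar A=\tr A-A$ and $\bar B=1-B$. Write $\beta_i=p_i\ve+q_i\ve'+[C_i]$, where $[C]\in E^*\wedge F^*$ is given by $[C](e,f)=\ve(e,Cf)$. The general solution of \eqref{R1} is
\begin{gather*}
p_2\tr A=0,\quad q_1=0,\quad C_1=\bar AC,\quad C_2=CB,\\
u_1=u+w,\quad u_2=-\bar Au+v,\quad (\tr A)w+\bar Bv=0,
\end{gather*}
with $u\in E$ and $v,w\in F$. With $q=q_2$, equation \eqref{R2} and the form $Q$ become
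\begin{gather}
p_1u-p_2\bar Au+\bar ACw+CBv=0,\qquad \bar CAu-\bar B\bar C\bar Au+qv=0,\label{S1}\\
Q=(p_1x+p_2y)qy-\det(x\bar AC+yCB).\label{S2}
\end{gather}

\emph{Case 1: $\tr A=0$.} Here $\bar A=-A$, $v=0$ and $u_2=Au\ne0$, which excludes $\g_1=\bR^3$. Equation \eqref{S1} reads
\[ p_1u+p_2Au=ACw,\qquad (1+\bar B)\bar CAu=0. \]
If $\g_1=\h_3$, then $u,Au$ is a basis of $E$ and $p_1=0$. With $z=\bar CAu$, the adjugate $x\bar CA+y\bar B\bar C$ maps this basis to $xz+y\bar B\bar Cu$ and $-yz$. So $Q$ is a multiple of $y^2$, and there is no half-flat structure.

Let $A$ be invertible and choose $u$ such that $u,Au$ are independent. Then so are $u_1,u_2$. Take $C$ with image $\bR Au$, and $p_1=1$, $p_2=0$. We have $\bar CAu=0$, and the first equation can be solved for $w$ since $A^2$ is a non-zero scalar. For suitable $q$, the form $Q$ is a non-zero multiple of $xy$, which gives an $\SL(3,\bR)$-structure.

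The coefficient of $x^2$ in \eqref{S2} is $-\det A\det C$. Thus a definite $Q$ requires $\det C\ne0$, and then $-1$ must be an eigenvalue of $\bar B$, that is, $D_2=-8$. In that case choose an invertible $C$ with $\bar CAu\in\ker(1+\bar B)$. The first equation can be solved for $w$ for all $p_1,p_2$. So the coefficients of $xy$ and $y^2$ are arbitrary, and $Q$ can be made definite.

\emph{Case 2: $\tr A=1$.} Now $p_2=0$ and $w=-\bar Bv$. With $p=p_1$, equation \eqref{S1} reads
\begin{equation}\label{S3}
pu=(\bar AC\bar B-CB)v,\qquad qv=(\bar B\bar C\bar A-\bar CA)u.
\end{equation}
The coefficients of $x^2$ and $y^2$ in $Q$ are $-\frac14D_1\det C$ and $-\frac14D_2\det C$. Hence $D_1D_2>0$ is necessary for an $\SU(1,2)$-structure.

If $C$ is invertible, we use it to identify $F$ with $E$, and take $\ve'=\ve$. Varying $C$ then amounts to varying $B$ in its conjugacy class. Write $A=\frac12(1+a)$ and $B=\frac12(1+b)$ with $a,b$ traceless. Then $a^2=\sigma_1$, $b^2=\sigma_2$ and $ab+ba=2t$ are scalars, and $\sigma_i=1-D_i$. Equation \eqref{S3} becomes
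\begin{equation}\label{S4}
4pu=-m_1v,\quad 4qv=-m_2u,\qquad m_1=1+a+3b-ab,\quad m_2=1+3a+b-ba.
\end{equation}
With $z=16pq$ and $\kappa=z-8-8t$, we have
\begin{equation}\label{S5}
16Q=-4D_1x^2+\kappa xy-4D_2y^2.
\end{equation}

\emph{Case 2a: $a\ne0$ and $b\neq0$.} By \eqref{S5}, it suffices to show that all but finitely many real values of $\kappa$ occur. We compute
\begin{gather*}
\tfrac12\tr(m_1m_2)=1+8t+3\sigma_1+3\sigma_2+\sigma_1\sigma_2,\\
\det m_1=1-8t-\sigma_1-9\sigma_2+\sigma_1\sigma_2,\qquad \det m_2=1-8t-9\sigma_1-\sigma_2+\sigma_1\sigma_2.
\end{gather*}
Thus $z=\kappa+8+8t$ is an eigenvalue of $m_1m_2$ if and only if
\begin{equation}\label{S6}
(\kappa+7-3\sigma_1-3\sigma_2-\sigma_1\sigma_2)^2=16\big(D_1D_2(2t+\sigma_1+\sigma_2)+(\sigma_1-\sigma_2)^2\big).
\end{equation}
This defines $t$, and hence $z$, as a polynomial of degree two in $\kappa$. We discard the finitely many $\kappa$ with $tz=0$.

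The quadratic form $b\mapsto b^2$ on traceless matrices has signature $(2,1)$, and non-zero traceless matrices with the same square are conjugate. So every $t\neq0$ is attained on the conjugacy class of $b$, except that $t^2\ge\sigma_1\sigma_2$ is required if both $\sigma_i$ are negative. This inequality holds automatically. Indeed, for $\sigma_1=-m^2$, $\sigma_2=-n^2$ with $m,n>0$, equation \eqref{S6} yields
\[ D_1D_2(2t-2mn)\ge(1+m^2)(1+n^2)(m-n)^2-(m^2-n^2)^2=(m-n)^2(1-mn)^2\ge0. \]
Now let $u\ne0$ satisfy $m_1m_2u=zu$. Then $v=-m_2u\ne0$, $q=\frac14$, $p=\frac z4$ solve \eqref{S4}. Suppose that $u_1,u_2$ are dependent, say $u_2=-ku_1$. Then $k\ne0$ is an eigenvalue of $\bar A$, and $Q(1,-k)=0$ by \eqref{R2}. This happens for at most two values of $\kappa$.

\emph{Case 2b: $a=0$.} If $C$ is singular, then $Q=pq\,xy$ and \eqref{S3} reads $pu=C(\frac12\bar B-B)v$, $qv=-\frac12B\bar Cu$. Since $\bar CC=0$, a non-degenerate $Q$ would force $u=v=0$. So $C$ has to be invertible, and $t=0$, $m_1=1+3b$, $m_2=2B$.

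If $u=0$, then $v\in\ker m_1$, and $u_1=-\bar Bv$, $u_2=v$ are dependent. Hence $u$ is an eigenvector of $m_1m_2=1+3\sigma_2+4b$, and $z=(1+s)(1+3s)$ for a real eigenvalue $s=\pm\sqrt{1-D_2}$ of $b$. Conversely, an eigenvector $u$ of $b$ for such an $s$ gives a solution as in Case 2a, with $v$ a non-zero multiple of $u$. The vectors $u_1,u_2$ are dependent only if $\frac12\cdot\frac{1-s}2=1$, that is, $s=-3$. The discriminant of \eqref{S5} is
\[ (3s^2+4s-7)^2-64(1-s^2)=(s-1)(9s^3+33s^2+71s+15). \]
The cubic factor is increasing and has its zero at $s_*=-0.235\ldots$. So $Q$ is definite for $s_*<s<1$, and indefinite for $s<s_*$ or $s>1$. The first alternative can be realised if and only if $0<D_2\le1$. The second can be realised if and only if $D_2<1-s_*^2$, where we take $s>1$ if $D_2<0$. Finally, the relation $(9s_*^3+71s_*)^2=(33s_*^2+15)^2$ shows that $1-s_*^2=D_*$.
\end{proof}

\section{Classification of direct sums with summand $\solv_2$}\label{s42}

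In this section and the next, Proposition \ref{red} is applied to ideals $\n=E\op\bR Y$ with $\dim E=3$. Let $\eta$ be the one-form dual to $Y$, let $\vol_E$ be a volume form on $E$, and put $b\times v=\vol_E(b,v,\cdot)$. For $\beta_i=b_i\hook\vol_E+\eta\wedge\gamma_i$ and $u_i=v_i+w_iY$, equation \eqref{R2} and the form $Q$ become
\begin{equation}\label{star}
\begin{gathered}
\gamma_1(v_1)+\gamma_2(v_2)=0,\qquad b_1\times v_1+b_2\times v_2+w_1\gamma_1+w_2\gamma_2=0,\\
Q=(x\gamma_1+y\gamma_2)(xb_1+yb_2).
\end{gathered}
\end{equation}

\begin{theorem}\label{t42}
Let $\kk$ be a four-dimensional Lie algebra. Then $\kk\op\solv_2$ admits both types, apart from the following cases.
\begin{enumerate}[(i)]
\item If $\kk=\bR^4$, there is no half-flat structure.
\item If $\kk=\bR\ltimes_A\bR^3$ with $\tr A\ne0$, there is a half-flat $\SU(1,2)$-structure if and only if $\tr A$ is an eigenvalue of $A$, and a half-flat $\SL(3,\bR)$-structure if and only if $A$ is not scalar.
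\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is the case $L=\diag(1,0,0,0)$ of Theorem \ref{t51}(a), which is proved independently. Let $\solv_2=\spa(X,Y)$ with $[X,Y]=Y$.

For (ii), normalise $\tr A=1$. Proposition \ref{red} applies to $\n=\bR^3\op\bR Y$ with $L_1=A\op0$ and $L_2=0\op1$. Put $\gamma=\gamma_2$, $v=v_1$, $w=w_2$. Then \eqref{R1} says that $Ab_2=b_2$, $\gamma_1=\gamma A$, $v_2=(A-1)v$ and $w_1=0$, and \eqref{star} reads
\[ \gamma((2A-1)v)=0,\qquad b_1\times v+b_2\times(A-1)v+w\gamma=0. \]
If $1$ is not an eigenvalue of $A$, then $b_2=0$ and $Q$ is divisible by $x$, hence not definite. If $A$ is scalar, the independence of $u_1,u_2$ moreover forces $w\ne0$, so that $\gamma(b_1)=0$ and $Q=0$. If $A$ is not scalar, take $v$ with $v,Av$ independent, and $b_1=v$, $b_2=0$, $w=0$, $\gamma(v)=2$, $\gamma(Av)=1$. Then $Q=x(x+2y)$ is indefinite.

It remains to find a definite $Q$ if $Ab_2=b_2\ne0$. The map induced by $A$ on $\bR^3/\bR b_2$ is traceless, so its square is a scalar $\kappa$. If this map is zero, then $A=\diag(1,0,0)$ in some basis. We take $b_1=2e_1+e_3$, $b_2=e_1$, $v=e_2$, $w=1$, $\gamma=e^1-e^3$ and obtain $Q=2x^2+2xy+y^2$. Otherwise $v,v_2,b_2$ is a basis for generic $v$, and we give it volume one. Define $\delta$ by $(A^2-\kappa)v=\delta b_2$. For all $g,k\in\bR$, a solution is given by
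\[ w=1,\quad \gamma(v)=1,\quad\gamma(v_2)=-\tfrac12,\quad\gamma(b_2)=g,\quad b_1=kv+gv_2+\tfrac12b_2. \]
It satisfies $Q(0,1)=g$ and $Q(2,-1)=g(4\kappa-1+4\delta g)$, and $k$ contributes $kx(\frac x2+y)$ to $Q$. Thus $Q$ is definite for suitable $k$ as soon as $g\ne0$ and $4\kappa-1+4\delta g>0$. If $A^2\ne\kappa$, we can arrange $\delta\ne0$ and choose $g$ accordingly. If $A^2=\kappa$, then $\kappa=1$ and every $g\ne0$ works.

We turn to the other algebras $\kk$. By Corollary \ref{cor}, we may assume that $\kk$ has an ideal $\bR^3$ or $\h_3$. We use \eqref{split} and \eqref{split2} with $Z=X$, $e_0=Y$, $\n=\kk$, $\vol=e^{1234}$ and
\[ p=0,\quad u^0=1,\quad v=\partial S,\quad \vol(R_0\wedge\cdot)=d\alpha. \]
Then $\partial\Pi=0$. Moreover, $\rho=\zeta\wedge\beta_0-d(e^0\wedge\alpha)+r\hook\vol$ is closed provided that $d\beta_0=0$ and $\tau(r)=0$.

If $\kk=\bR e_1\ltimes_A\spa(e_2,e_3,e_4)$ with abelian ideal and $A\ne0$ traceless, choose the basis such that $e^2\circ A=e^3$. With $a=e^4(Ae_2)$, take
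\[ \alpha=e^2,\quad\beta_0=xe^{14},\quad S=e_{12}+e_{34},\quad r=-e_1-xae_2. \]
Here $v=Ae_2$, $R_0=e_{24}$ and $\Delta=x^2a^2-4x$.

If $\kk=\bR e_1\ltimes\h_3$ with $[e_2,e_3]=e_4$, we may assume that $\ad e_1$ restricts to an endomorphism $A$ of $\spa(e_2,e_3)$. With $s=\tr A$ and $a=e^2(Ae_3)$, take
\[ \alpha=e^4,\quad\beta_0=xe^{12},\quad S=e_{13}+e_{24}-xae_{34},\quad r=e_2. \]
Here $v=(A-2s)e_3$, $R_0=-e_{14}-se_{23}$ and $\Delta=-4x$.

In both cases \eqref{E1}--\eqref{E3} hold for all $x\in\bR$, and $\Delta$ takes both signs.
\end{proof}

\section{Classification of direct sums with summand $\bR$}\label{s51}

A solvable five-dimensional Lie algebra $\h$ either has a three-dimensional nilradical or can be written as $\bR e_0\ltimes_L\n$ with $\n$ nilpotent. In the second case we put $t=\tr L$. We denote by $J_k(a)$ the Jordan block of size $k$ with eigenvalue $a$. We call $L$ \emph{resonant} if its eigenvalues are of the form
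\[ (a,-a,b,-b)\qquad\text{or}\qquad(t,-t,a,t-a),\qquad a,b\in\bC, \]
and $L$ is not similar to $J_2(t)\op\diag(-t,0)$ with $t\ne0$.

\begin{theorem}\label{t51}
Let $\g=\h\op\bR$ with $\dim\h=5$.
\begin{enumerate}[(a)]
\item Let $\h=\bR\ltimes_L\bR^4$. A half-flat $\SU(1,2)$-structure exists if and only if $L$ is resonant and not similar to $J_2(a)\op\diag(-a,-a)$ with $a\neq0$. A half-flat $\SL(3,\bR)$-structure exists if and only if $L$ is resonant or $\dim\ker(L-t)\ge2$.
\item Let $\h=\bR\ltimes_L(\h_3\op\bR)$. Let $\mathfrak z$ be the centre of $\n=\h_3\op\bR$, and let $L$ have the eigenvalues $a,b$, in either order, on $\n/\mathfrak z$ and $a+b,c$ on $\mathfrak z$. Then $\g$ admits both types if
\[ t\in\{a,b\},\quad\text{or}\quad a=b=0,\quad\text{or}\quad (a:b:c)\in\{(-1:2:-1),\,(-1:2:-2)\}. \]
Otherwise there is no half-flat $\SU(1,2)$-structure, and a half-flat $\SL(3,\bR)$-structure exists if and only if either $a+b=c=0$, or $(a:b)=(-1:2)$ and $L|_{\mathfrak z}$ is diagonalisable.
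\item Let $\h=\bR\ltimes_L\n_4$, where $[e_1,e_2]=e_3$ and $[e_1,e_3]=e_4$, so that $L$ is triangular with diagonal $(a,b,a+b,2a+b)$. If $a=b=0$, then $\g$ admits both types. Otherwise a half-flat $\SL(3,\bR)$-structure exists if and only if $b\ne0$, and a half-flat $\SU(1,2)$-structure exists if and only if $a\ne0$ and
\[ -b/a\in\{\tfrac12,\,1,\,\tfrac43,\,\tfrac32,\,2,\,3\}. \]
\item Let $\h$ be solvable with nilradical $\bR^3$ and without a direct summand $\solv_2$. Then $\g$ admits both types, unless $\ad(\h)|_{\bR^3}$ is conjugate to the span of
\[ \diag(l,1,1)\quad\text{and}\quad 0\op\begin{pmatrix}0&\delta\\1&0\end{pmatrix},\qquad\delta=\pm1, \]
with $l\notin\{0,-1,-2\}$ or with $(l,\delta)=(0,-1)$. In the first case, there is a half-flat $\SL(3,\bR)$-structure but no half-flat $\SU(1,2)$-structure. In the second case, there is no half-flat structure.
\item If $\h$ is not solvable or has nilradical $\h_3$, then $\g$ admits both types.
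\end{enumerate}
\end{theorem}

The algebras $\h$ left out in (d) are covered by Theorem \ref{t42}. Part (e) follows from Corollary \ref{cor}. Indeed, a solvable $\h$ with nilradical $\h_3$ is indecomposable. It acts on $\h_3/[\h_3,\h_3]$ through a two-dimensional abelian subalgebra of $\mathfrak{gl}(2,\bR)$, which contains the identity, so $\h$ is not unimodular.

For (a)--(c), let $Z$ span the summand $\bR$. The pair \eqref{split} satisfies $d\rho=0$ and $\partial\Pi=0$ if and only if $d\beta=0$, $\partial R=\partial P=0$ and $\tau(u)=0$. Explicitly, $\beta_0$ has to be closed on $\n$, and
\begin{equation}\label{cl}
(L\cdot\beta_0)(y,z)=\alpha([y,z]),\qquad [R_0]=(t-L)r,\qquad [S]=(t-L)p,\qquad tu^0=0,
\end{equation}
where $y,z\in\n$ and $[y\wedge z]=[y,z]$. Row numbers refer to Table \ref{tab} in the appendix.

\subsection{The ideal $\bR^4$}
\begin{proof}[Proof of Theorem \ref{t51}(a)]
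Call a plane in $\n$ admissible if it is $L$-invariant and $L$ has trace $t$ on it. These planes are the kernels of the two-forms of rank two with $L\cdot\beta_0=0$. Consider the following conditions.
\begin{enumerate}[(1)]
\item $L\cdot\beta_0=0$ for a non-degenerate two-form $\beta_0$.
\item There is an admissible plane which does not contain $\ker(L-t)$.
\item $\dim\ker(L-t)\ge2$.
\item $t=0$ and there is an admissible plane.
\end{enumerate}
In a suitable basis, they allow us to use rows 1, 2 (with $s=0$), 3 and 4, respectively. So (1) and (2) give both types, and (3) and (4) give $\SL(3,\bR)$-structures.

Conversely, consider a half-flat structure and assume that (1) and (2) fail. By \eqref{cl}, we have $p,r\in\ker(L-t)$. So $\beta_0$ is degenerate with $p\hook\beta_0=r\hook\beta_0=0$, and $\Delta>0$ by Lemma \ref{square}. Suppose $\beta_0\ne0$. If $t\ne0$, then $u^0=0$, and $r\in\bR p$ because $L$ has trace $t\ne2t$ on $\ker\beta_0$. This would give $\Delta=0$, so (4) holds. Suppose $\beta_0=0$. Then $\alpha(r)\ne0=\alpha(p)$. If $p$ were zero, then $u^0\ne0$ and \eqref{E2} would fail for $y=r$. So (3) holds.

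We translate the conditions into Jordan forms. For $t=0$, each of them forces the eigenvalues $(a,-a,b,-b)$. With these eigenvalues, (1) holds unless $L$ is similar to $J_3(0)\op0$ or to $J_2(a)\op\diag(-a,-a)$ with $a\ne0$. The first matrix satisfies (2), and the second satisfies (4) but not (2). For $t\ne0$, only (2) and (3) are possible, and (2) forces the eigenvalues $(t,-t,a,t-a)$. With these eigenvalues, (2) holds if $a\notin\{0,t\}$. For $a\in\{0,t\}$, it holds exactly when $L$ is diagonalisable.
\end{proof}

\subsection{The ideal $\h_3\op\bR$}
\begin{proof}[Proof of Theorem \ref{t51}(b)]
Let $[e_1,e_2]=e_3$, let $A$ be the map induced on $\n/\mathfrak z$, and put $s=a+b$. Then $Le_3=se_3$, $Le_4=ce_4+\ve e_3$ and $t=2s+c$. After each choice of basis we add an element of $\n$ to $e_0$ such that $Le_1,Le_2\in\spa(e_1,e_2,e_4)$. We may rescale $L$, and we take $\ve=0$ whenever $L|_{\mathfrak z}$ is diagonalisable.

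\emph{Existence.} Let $t$ be an eigenvalue of $A$. If $Le_1=te_1$ can be arranged, row 2 applies. Otherwise $c=t$, so $s=0$, and there are two possibilities. For $t\ne0$, we reach $Le_1=e_1+e_4$, $Le_2=-e_2$, $Le_4=e_4$ and use row 5. For $t=0$, we reach $Le_1=e_2$, $Le_2=e_4$ with $\ve=0$ or $\ve=-1$, and use row 6 or row 1, respectively.

If $a=b=0$ and $c=1$, choose $e^1$ with $e^1\circ L=0$ and use row 7. If $A=\diag(-1,2)$ and $\ve=0$, row 8 gives an $\SL(3,\bR)$-structure. Both types are given by row 6 for $c=-1$, and by row 1, with $L$ diagonal, for $c=-2$. For $s=c=0$, row 9 gives an $\SL(3,\bR)$-structure.

\emph{Non-existence.} Assume that none of the displayed conditions in (b) holds, and consider a half-flat structure. Since $t\notin\{a,b\}$, we have $p,r\in\mathfrak z$. Closedness of $\beta_0$ means $\beta_{34}=0$. So $\gamma_3=e_3\hook\beta_0$ and $\gamma_4=e_4\hook\beta_0$ are one-forms on $\n/\mathfrak z$, and \eqref{cl} gives
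\begin{equation}\label{B}
\gamma_3(A+s)=0,\qquad\gamma_4(A+c)+\ve\gamma_3=0.
\end{equation}
If $\gamma_3=\gamma_4=0$, then also $\alpha_3=s\beta_{12}$.

First let $s\ne0$, say $s=1$. Then $c\ne t$, so $p,r\in\bR e_3$, and $S^{12}=(1+c)p^3$, $R^{12}=(1+c)r^3$. Suppose $\gamma_3=0$. By Lemma \ref{square}, we need $u^0\ne0$. Hence $t=0$ and $c=-2$, and \eqref{E2} for $y=e_3$ gives $\alpha_3=0$. By assumption $2$ is not an eigenvalue of $A$, so $\gamma_4=0$. It follows that $\beta_0=0$ and $\Delta=0$, a contradiction.

Thus $\gamma_3\ne0$. By \eqref{B}, we may take $A=\diag(-1,2)$ and $\gamma_3\in\bR e^1$, and $c=1$ implies $\ve=0$. So $L|_{\mathfrak z}$ is diagonalisable, and it remains to show $\Delta\ge0$. Since $c\ne-2$, we have $u^0=0$ and $\gamma_4\in\bR e^1$, hence $\Pf\beta_0=0$. Equation \eqref{E2} gives $v^1=0$ for $y=e_3$, and then $2(1+c)p^3r^3=0$ for $y=e_4$. Since $c\ne-1$ and $p\ne0$, we obtain $r=0$ and $\Delta\ge0$.

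Now let $s=0$. Then $A$ is traceless and invertible, and $\pm c=\pm t$ are not among its eigenvalues. So $\gamma_3=\gamma_4=0$, and $\Delta\ge0$ by Lemma \ref{square}. Suppose $c\ne0$. Then $\ve=0$, $u^0=0$, $S^{12}=cp^3$ and $R^{12}=cr^3$, and \eqref{E2} for $y\in\mathfrak z$ gives $p^3r+r^3p=0$. As $p\ne0$, this implies $r\in\bR p$, and $\Delta=0$ by Lemma \ref{square}. Hence $c=0$.
\end{proof}

\subsection{The ideal $\n_4$}
\begin{proof}[Proof of Theorem \ref{t51}(c)]
Put $k=2a+b$ and $m=3a+2b$, and note that $t=4a+3b$. Modulo inner derivations,
\[ Le_1\in ae_1+\bR e_2,\quad Le_2\in be_2+\bR e_4,\quad Le_3=(a+b)e_3,\quad Le_4=ke_4. \]
If $a=b=0$, then $\h$ is nilpotent and $\spa(e_0,e_2,e_3,e_4)$ is an ideal $\bR^4$ or $\h_3\op\bR$. So (a) or (b) gives both types. Let $(a,b)\ne(0,0)$. Row 10 gives an $\SL(3,\bR)$-structure for $b\ne0$. For the six listed ratios, $L$ can be made diagonal, and rows 11--15 give both types.

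For all other ratios, the numbers $t$, $m$, $t-a$, $t-b$, $3a+b$ and $a+2b$ are non-zero. The closed two-forms on $\n_4$ are spanned by $e^{12},e^{13},e^{14},e^{23}$. So \eqref{cl} gives $u^0=0$, $p,r\in\spa(e_3,e_4)$ and
\begin{gather*}
\beta_0=\beta_{12}e^{12}+\beta_{13}e^{13},\qquad\alpha_3=(a+b)\beta_{12},\qquad\alpha_4=k\beta_{13},\\
S^{12}=mp^3,\quad S^{13}=2(a+b)p^4,\quad R^{12}=mr^3,\quad R^{13}=2(a+b)r^4.
\end{gather*}
The first equation of \eqref{E1}, and \eqref{E2} for $y=e_4$ and $y=e_3$, now read
\[ t(\beta_{12}p^3+\beta_{13}p^4)=0,\qquad 2mp^3r^3=0,\qquad m(p^3r^4+p^4r^3)=\beta_{13}v^1. \]
If $r^3\ne0$, then $p^3=0$, $p^4\ne0$ and $\beta_{13}=0$, contradicting the last equation. Thus $r\in\bR e_4$, and Lemma \ref{square} gives $\Delta=(b\beta_{13}r^4)^2$. This is never negative, and it vanishes for $b=0$.
\end{proof}

\subsection{The nilradical $\bR^3$}
\begin{proof}[Proof of Theorem \ref{t51}(d)]
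If $\h$ is unimodular, it is indecomposable, since the nilradical of a unimodular solvable Lie algebra has codimension zero in dimension at most two, and codimension at most one in dimensions three and four. So Corollary \ref{cor} applies. This includes the case $l=-2$.

Let $\h$ be non-unimodular with nilradical $E$. The commutative plane $\tf=\ad(\h)|_E$ contains no non-zero nilpotent element. It has a basis $M,N$ with $\tr M\ne0=\tr N$. We use Proposition \ref{red} and \eqref{star} with $\n=E\op\bR$, $L_1=M\op0$ and $L_2=N\op0$. The condition on the kernels will be evident in each case. Equation \eqref{R1} reads
\begin{equation}\label{D1}
M'b_2=Nb_1,\qquad\gamma_2M=\gamma_1N,\qquad M'v_1+Nv_2=0,\qquad w_1=0.
\end{equation}

The weights of $\tf$ span $\tf^*\otimes\bC$. So we can identify $E$ with one of the algebras $\cA=\bR^3$, $\bR\times\bC$ or $\bR\times\bR[\epsilon]$, $\epsilon^2=0$, such that $\tf\subset\cA$ acts by multiplication. We claim that the elements $\xi\xi'$, $\xi\in\tf$, span $\cA$ if no weight is zero. Note that in this case $\h=\tf\ltimes E$. For the first two algebras, the components of $\xi\xi'$ are $-\lambda_i(\lambda_j+\lambda_k)$, where $\lambda_1,\lambda_2,\lambda_3$ are the weights. These quadratic forms are independent unless two weights are proportional. For the third algebra, write $\xi=(\lambda_1,\lambda_2+\mu\epsilon)$. The components are $-2\lambda_1\lambda_2$, $-\lambda_2(\lambda_1+\lambda_2)$ and $-\mu\lambda_1$, which are independent unless $\mu\in\bR\lambda_2$. In both exceptional cases $\h$ has a summand $\solv_2$, and the claim follows.

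Let $\ell=M'\times N\in\cA^*$, with kernel $\{\xi':\xi\in\tf\}$. For $\xi\in\tf$, put
\begin{equation}\label{D2}
v_1=N,\quad v_2=-M',\quad b_1=M'\xi,\quad b_2=N\xi.
\end{equation}
These vectors satisfy \eqref{D1}, and $v_1,v_2$ are independent. Since $\xi$ acts on $\vol_E$ by its trace, we have $b_1\times v_1+b_2\times v_2=-\ell(\xi'\,\cdot)$.

\emph{Case 1: $\tf$ contains $1-2\pi$ for an idempotent $\pi\in\cA$ of rank one.} Then no weight is zero. Take $M=\xi=1-2\pi$, so that $\xi'=M'=-2\pi$ and $\ell(\xi'\,\cdot)=0$. With $w_2=0$, $\gamma_1=\gamma M$ and $\gamma_2=\gamma N$, the system \eqref{star} reduces to $\gamma(N)=0$. For $\theta=xM+yN$ we have $Q(\theta)=\gamma(M\theta\theta')$. By the claim, every quadratic form on $\tf$ arises from exactly one $\gamma\in\cA^*$. Write $N\pi=c\pi$ and $K=N+\frac c2M$. Then $M(MK'+KM')=N$, so $\gamma(N)=0$ just says that $M$ and $K$ are orthogonal for $Q$. Hence both types occur.

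\emph{Case 2: $N$ is invertible and Case 1 does not apply.} Again no weight is zero. We complete \eqref{D2} by
\[ w_2=1,\qquad\gamma_1=\ell(\xi'N^{-1}M\,\cdot),\qquad\gamma_2=\ell(\xi'\,\cdot). \]
Since $\gamma_1(v_1)+\gamma_2(v_2)=\ell(\xi')\tr M=0$, this solves \eqref{star} for every $\xi\in\tf$, with quadratic form
\[ Q_\xi(\theta)=\ell(N^{-1}\xi\xi'\theta\theta'). \]
The kernel of $\ell$ contains no non-zero ideal of $\cA$. Indeed, it is not itself an ideal as it contains $N$. It does not contain $\epsilon$, as its traceless elements are multiples of $N$. An idempotent $\pi=\xi'$ of rank one would give $1-2\pi=-2\xi\in\tf$. Together with the claim, this shows that $Q_\xi(\theta)$ defines a non-degenerate symmetric bilinear form on $S^2\tf$. By means of the polarised discriminant $\langle\cdot,\cdot\rangle$ on $S^2\tf^*$, we regard it as an invertible self-adjoint endomorphism $\Phi$ of $S^2\tf^*$. It maps each null vector to a multiple of some $Q_\xi$.

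We show that $\tr\Phi=\tr\Phi^2=0$. By perturbing the polynomial $\chi$ in $\cA=\bR[z]/(\chi)$, it suffices to do so for semisimple $\cA$, and we may work over $\bC$. Normalise $\tr M=1$ and write the weights as $\lambda_i=l_ix+c_iy$, where $\sum l_i=1$ and $\sum c_i=0$. For cyclic $(i,j,k)$, put $d_i=l_jc_k-l_kc_j$, and let $\sigma=\sum d_i$. Then $c_i=d_j-d_k$, and the components of $\ell$ are $\ell_i=\sigma-2d_i$ up to a common factor. With $F_i=\lambda_i(\lambda_i-x)$, we have
\[ \Phi=\sum_i\frac{\ell_i}{c_i}\langle F_i,\cdot\rangle F_i,\qquad\langle F_i,F_i\rangle=c_i^2,\qquad\langle F_j,F_k\rangle=c_jc_k-2d_i\ell_i. \]
Therefore $\tr\Phi=\sum\ell_ic_i=\ell(N)=0$ and
\[ \tr\Phi^2=\Big(\sum\ell_ic_i\Big)^2+8\,\frac{\ell_1\ell_2\ell_3}{c_1c_2c_3}\Big(\sum\ell_id_i^2c_i-\sigma c_1c_2c_3\Big). \]
This vanishes by the Vandermonde identities $\sum d_i^2c_i=-c_1c_2c_3$ and $\sum d_i^3c_i=-\sigma c_1c_2c_3$.

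So the eigenvalues of $\Phi$ are the three cube roots of $\det\Phi\neq0$, and $\Phi^2$ has a pair of non-real eigenvalues. On the corresponding real plane, $\langle\cdot,\cdot\rangle$ is non-degenerate and cannot be definite. In a null basis $n_1,n_2$ of this plane with $\langle n_1,n_2\rangle=1$, the matrix of $\Phi^2$ has equal diagonal entries and the off-diagonal entries $\langle\Phi n_i,\Phi n_i\rangle$. As its eigenvalues are not real, these two numbers have opposite signs. Hence $Q_\xi$ is definite for some $\xi$ and indefinite for another, and both types occur.

\emph{Case 3: $N$ is singular and Case 1 does not apply.} After rescaling $N$, we have $E=\bR e_1\op\tilde E$ with $Ne_1=0$ and $N^2=\delta=\pm1$ on $\tilde E$. Subtracting a multiple of $N$, we make $M$ scalar on $\tilde E$. The scalar is non-zero because $\h$ has no summand $\solv_2$. So we may take $M=\diag(l,1,1)$, where $l\notin\{-1,-2\}$. The general solution of \eqref{D1} is
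\[ b_1=M'b,\quad b_2=Nb,\quad v_1=Np,\quad v_2=-M'p,\quad\gamma_1=g_1e^1+\tilde\gamma,\quad\gamma_2=g_2e^1+\tilde\gamma N \]
with $b=b^1e_1+\tilde b$, $p=p^1e_1+\tilde p$, $\tilde\gamma\in\tilde E^*$ and $lg_2=0$. We need $\tilde p\ne0$ since $u_1=N\tilde p$. Conversely, if $\tilde p\ne0$ and $w=w_2\ne0$, then $u_1,u_2$ are independent. With $\vol_E=e^1\wedge\ve$, the system \eqref{star} becomes
\begin{gather}
(l+2)\tilde\gamma(N\tilde p)+2g_2p^1=0,\quad wg_2=2(l+1)\ve(\tilde b,N\tilde p),\quad w\tilde\gamma=-2\ve(b^1\tilde p+p^1\tilde b,\cdot),\label{D3}\\
Q=-2b^1x(g_1x+g_2y)+(\delta y^2-(l+1)x^2)\tilde\gamma(\tilde b)-lxy\,\tilde\gamma(N\tilde b).\notag
\end{gather}

Let $l\ne0$. Then $g_2=0$, so $\tilde b\in\bR N\tilde p$ and $\tilde\gamma(\tilde b)=0$. Thus $Q$ is divisible by $x$ and is not definite. To obtain an indefinite $Q$, take $\tilde p,N\tilde p$ independent, $\tilde b=N\tilde p$, $b^1=0$ and $p^1=w=1$. This gives a non-zero multiple of $xy$.

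Let $l=0$. Multiplying the first equation of \eqref{D3} by $w$ and inserting the other two, we find $b^1\ve(\tilde p,N\tilde p)=0$. For $\delta=-1$ this means $b^1=0$, so that $Q=-(x^2+y^2)\tilde\gamma(\tilde b)$. But $\tilde\gamma(\tilde b)=0$. For $w\ne0$ this follows from the third equation. For $w=0$ and $\tilde b\ne0$, the equations give $p^1=0$, $\tilde b\in\bR N\tilde p$ and $\tilde\gamma(N\tilde p)=0$. So there is no half-flat structure.

For $\delta=1$, take an eigenvector $\tilde p$ of $N$, a vector $\tilde b\notin\bR\tilde p$, and $p^1=0$, $b^1=w=1$. Then \eqref{D3} has a unique solution $g_2,\tilde\gamma$, and $\tilde\gamma(\tilde b)\ne0$. The free parameter $g_1$ makes the coefficient of $x^2$ arbitrary, so both types occur.
\end{proof}

Theorems \ref{t33}, \ref{t42} and \ref{t51} cover all decomposable six-dimensional Lie algebras. Comparing their conditions, we obtain the following relation between the two indefinite types.

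\begin{corollary}
A decomposable six-dimensional Lie algebra has a half-flat $\SU(1,2)$-structure but no half-flat $\SL(3,\bR)$-structure if and only if it is isomorphic to $\solv_{3,1}\op\g_2$, where $\g_2$ is not unimodular and $D_*\le D_2\le1$.
\end{corollary}

\section{Appendix}

Each row of Table \ref{tab} solves \eqref{e51} with $\nu=e^{01234}$ for all real $x\ne0$. On the Lie algebras for which it is invoked in section \ref{s51}, it also satisfies \eqref{cl} with $\beta_0$ closed, and so defines a half-flat structure by \eqref{split} whenever $\Delta\ne0$. The constants $s,t,\ve,a,b,k,m$ are those of section \ref{s51}. Rows 11--15 belong to $\n_4$ with diagonal $L$. Row 11 is used for $(a,b)=(2,-3)$ and $(3,-4)$, and rows 12, 13, 14, 15 for $(a,b)=(1,-1)$, $(1,-2)$, $(2,-1)$, $(1,-3)$, respectively.

\begin{table}[ht]
\caption{Half-flat structures on direct sums $\h\op\bR$}\label{tab}
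\footnotesize
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|r|l|l|l|l|c|}
\hline
 & $\beta$ & $R$ & $P$ & $u$ & $\Delta$\\ \hline
1 & $e^{13}+e^{24}$ & $e_{14}+xe_{23}$ & $e_{14}-xe_{23}$ & $e_0$ & $4x$\\
2 & $e^{12}+se^{03}+xe^{04}$ & $e_{01}-e_{24}-se_{13}$ & $e_{01}+e_{24}$ & $e_3$ & $4x$\\
3 & $e^{01}$ & $e_{01}$ & $e_{02}+e_{13}$ & $e_4$ & $1$\\
4 & $e^{12}$ & $e_{12}$ & $e_{13}+e_{24}$ & $e_0$ & $1$\\ \hline
5 & $e^{24}-e^{03}$ & $e_{04}-xe_{23}$ & $e_{04}+xe_{23}$ & $e_1$ & $4x$\\
6 & $e^{13}+xe^{04}$ & $e_{03}-e_{14}$ & $e_{03}+e_{14}$ & $e_2$ & $-4x$\\
7 & $e^{13}+xe^{02}$ & $e_{03}+e_{12}$ & $e_{04}+e_{23}$ & $e_1$ & $4x$\\
8 & $e^{13}$ & $e_{13}$ & $e_{03}+(t-1)e_{12}+e_{14}$ & $e_2$ & $1$\\
9 & $e^{04}$ & $e_{04}-\ve e_{12}$ & $e_{03}+e_{14}$ & $e_2+\ve e_0$ & $1$\\ \hline
10 & $e^{13}+ke^{04}$ & $e_{04}+2(a+b)e_{13}$ & $e_{03}+me_{12}+e_{14}$ & $me_1+e_2$ & $b^2$\\
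11 & $e^{13}+ke^{04}$ & $e_{03}+me_{12}-xe_{14}$ & $e_{03}+me_{12}+xe_{14}$ & $e_2-\frac{2m}ke_0$ & $-4kx$\\
12 & $e^{13}+e^{04}$ & $e_{01}-xe_{34}$ & $e_{01}+xe_{34}$ & $e_2$ & $4x$\\
13 & $e^{13}+2xe^{02}$ & $e_{03}-e_{12}$ & $e_{02}+xe_{04}-2xe_{13}$ & $e_4-xe_1$ & $-8x$\\
14 & $e^{23}+xe^{01}$ & $e_{03}+4e_{12}$ & $e_{04}+2e_{13}$ & $4e_2$ & $-16x$\\
15 & $e^{14}-2e^{01}+xe^{02}$ & $e_{03}-e_{04}-3e_{12}$ & $e_{03}+e_{04}-3e_{12}$ & $6e_1+3e_4$ & $64+12x$\\
 & & $\quad+\,4e_{13}+8e_{14}$ & $\quad-\,4e_{13}+3e_{24}$ & & \\ \hline
\end{tabular}
\end{table}

\end{document}
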